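\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}{Remark}
\newtheorem*{notation}{Notation}

\newcommand\m[1]{\begin{pmatrix}#1\end{pmatrix}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pb}{\overline{\pi}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cW}{\mathcal{W}}

\begin{document}
\title[The Euler product attached to three Hermitian cusp forms]{On the Euler product of a Dirichlet series attached to three Hermitian cusp forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

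\begin{abstract}
Let $K=\mathbb{Q}(i)$. Bouganis and Psyroukis attached a Dirichlet series to two Hermitian cuspidal eigenforms $F,G$ of degree $2$ and an elliptic cuspidal eigenform $h$. For $F$ a Maass lift, they proved that it is an Euler product and that its factors at inert primes are essentially those of Gritsenko's $L$-function of $G$ twisted by $h$. We give a short proof of these results, based on a formula of Weyl type for the action of parabolic Hecke operators in index one. The same formula yields the factors at split primes in closed form. These turn out to involve the standard $L$-function of $G$ as well.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Kohnen and Skoruppa showed in \cite{KS} that the spinor $L$-function of a Siegel eigenform of degree two can be recovered by pairing its Fourier-Jacobi coefficients with those of a Maass lift. In \cite{Heim}, Heim inserted the coefficients of an elliptic eigenform into a larger series of such pairings and obtained the twisted spinor $L$-function. The Hermitian version of the first result is due to Gritsenko \cite{Gr}, and it concerns the $L$-function of degree six which he had introduced in \cite{GrZeta}.

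The Hermitian version of Heim's series, denoted by $D_{F,G,h}(s)$, was found by Bouganis and Psyroukis in \cite[Theorem 4.6]{BP}, as one term in the unfolding of a Rankin-Selberg integral. Their main theorem on this series comes in three parts \cite[Theorems 5.13, 6.19 and 7.1]{BP}. If $F$ is a Maass lift, then the $p$-part for an inert prime is essentially the twist by $h$ of Gritsenko's factor of $G$; the $p$-part for a split prime is given by an expression which still contains parabolic Hecke operators; and the series is the product of its $p$-parts. The proof follows Heim. Two kinds of Hecke polynomials are factorised in the parabolic Hecke ring, rationality theorems are deduced, and the series is cut by inclusion-exclusion into three pieces (nine, for a split prime), which are summed separately. The Euler product needs a second pass through these calculations. We know of no other proof.

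In this paper we prove the three statements by a shorter route, in Theorems \ref{thm:inert}, \ref{thm:split} and \ref{thm:euler}. We show that the $p$-part of the series, viewed as an operator applied to the first Fourier-Jacobi coefficient of $F$, acts as a series of ordinary Hecke operators, whose Satake transforms are Weyl characters. There are three steps.
\begin{itemize}
\item The products of index-raising operators with ordinary Hecke operators can be computed in a commutative ring of Laurent polynomials (Lemma \ref{lem:glue}).
\item A formula for their action therefore has to be checked only on generators of this ring as a module over the Hecke ring. For an inert prime there are four of them (Proposition \ref{prop:weyl}).
\item The coprimality condition in the series exactly cancels the boundary terms of that formula (Proposition \ref{prop:local}).
\end{itemize}
The local factors and the Euler product then take a few lines each. Gritsenko's polynomial is never factorised in the parabolic Hecke ring, and the series is never cut into pieces. We do not need the assumption of \cite{BP} that $F$ and $G$ have totally real Fourier coefficients. We also evaluate the split factor completely, which was left open there. The integral representation plays no role in these statements, and we do not revisit it.

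Let us say where the ingredients come from. The relations of Subsection \ref{sec:relations} are known (see \cite{Gr}, \cite{GrMaass}, \cite{GrGL} and \cite[Table 1]{BP}), and the series \eqref{eq:double} also occurs in the proof of \cite[Proposition 6.16]{BP}. We include proofs, and no result of \cite{BP} is used. From Gritsenko's papers we quote, besides the general formalism, the decomposition of the standard Hecke operators, the commutation of operators at different primes, and the Hecke eigenvalues of a Jacobi form of index one. Lemma \ref{lem:glue} adapts Andrianov's device of inverting a Frobenius element (see \cite{An}). The shape of Proposition \ref{prop:weyl} was suggested by the Casselman-Shalika formula \cite{CS} and its analogues for Whittaker-Shintani functions. The closest of these is Boisseau's formula \cite{Bo} for Fourier-Jacobi models of unitary groups. Our proof does not rely on these formulas.

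\begin{notation}
We put $K:=\mathbb{Q}(i)$, $\mathcal{O}_K:=\mathbb{Z}[i]$, $N(l):=l\overline{l}$, $\chi:=\left(\frac{-4}{\cdot}\right)$, $e(z):=\exp(2\pi iz)$ and $T[V]:=\overline{V}^{t}TV$. The weight $k$ is divisible by $4$. Operators act on the right, so $XY$ means $X$ followed by $Y$.
\end{notation}

\section{Preliminaries}

Let $S^2$ be the group of $g\in \mathrm{GL}_4(K)$ for which $J[g]$ is a positive multiple of $J:=\left(\begin{smallmatrix}0&-1_2\\1_2&0\end{smallmatrix}\right)$, and let $\Gamma_2:=S^2\cap\mathrm{GL}_4(\mathcal{O}_K)$. We write $S^{1,1}$ and $\Gamma_{1,1}$ for the subgroups of matrices with last row $(0,0,0,*)$. The group $\Gamma_{1,1}$ is the product of its integral Heisenberg subgroup $\cN$, its diagonal subgroup, and $\mathrm{SL}_2(\mathbb{Z})$ acting on the first and third coordinates. For a function $\Phi$ on the Hermitian half-space $\mathbb{H}_2$ we set
\[
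(\Phi|g)(Z):=(\det g)^{k/2}\det(CZ+D)^{-k}\,\Phi\big((AZ+B)(CZ+D)^{-1}\big),\qquad g=\m{A&B\\C&D}\in S^2 .
\]
With this normalisation, scalar matrices act trivially. The elements of $\Gamma_2$ have determinant $\pm1$, so on each double coset our action differs from that of \cite{Gr} and \cite{BP} by a constant.

Write $Z=\left(\begin{smallmatrix}\tau&\zeta_1\\ \zeta_2&\omega\end{smallmatrix}\right)$. A \emph{$P$-form of index $m$} is a $\Gamma_{1,1}$-invariant function $\varphi(\tau,\zeta_1,\zeta_2)e(m\omega)$, with $\varphi$ a Jacobi cusp form. Let $\cP$ be the direct sum over $m\geq1$ of the spaces of such forms, with the inner product
\[
\langle\Phi,\Psi\rangle:=\int_{\Gamma_{1,1}\backslash\mathbb{H}_2}\Phi(Z)\overline{\Psi(Z)}(\det Y)^{k-4}\,\mathrm{d}X\,\mathrm{d}Y,\qquad Z=X+iY.
\]
This is the product $\langle\ ,\ \rangle_{\mathcal{A}}$ of \cite{BP}. Forms of different indices are orthogonal.

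For $g\in S^{1,1}$, we denote by $[g]$ the operator on $\cP$ defined by $\Gamma_{1,1}g\Gamma_{1,1}$. Its \emph{degree} is the number of right cosets. By the usual unfolding, its adjoint is $[g]^*=[g^{-1}]$. The Hecke ring of $(\Gamma_2,S^2)$ acts on $\cP$ too, by taking coset representatives in $S^{1,1}$.

\begin{defn}
For $0\neq l\in\mathcal{O}_K$ and $m\geq1$, let $g_l:=\diag(1,l,1,\overline{l}^{\,-1})$ and
\begin{gather*}
(\Phi|U_l)(Z):=\Phi\m{\tau&\overline{l}\zeta_1\\ l\zeta_2&N(l)\omega},\qquad \lambda_l:=N(l)^{-3/2}[g_l]=N(l)^{(k-3)/2}U_l,\\
(\Phi|t_m)(Z):=m^{k-2}\sum_{rn=m}\ \sum_{j\bmod n}n^{-k}\,\Phi\m{(r\tau+j)/n&r\zeta_1\\ r\zeta_2&m\omega}.
\end{gather*}
\end{defn}

Thus $m^{k-2}t_m$ is the operator $T_-(m)$ of \cite{Gr} and \cite{BP}. The operators $\lambda_l$ and $t_m$ multiply the index by $N(l)$ and $m$, and $\lambda_l$ depends only on the ideal $(l)$. They all commute, and they satisfy the classical Hecke relations: $\lambda_{ll'}=\lambda_l\lambda_{l'}$, $t_{mm'}=t_mt_{m'}$ for coprime $m,m'$, and
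\begin{equation}\label{eq:hecke}
\sum_{m\geq0}t_{p^m}z^m=(1-t_pz+\lambda_pz^2)^{-1}.
\end{equation}
If $p\nmid mN(l)$, they also commute with the Hecke operators of $\Gamma_2$ at $p$ \cite[Lemma 3.8]{Gr}. (When cosets are viewed as lattices $\mathcal{O}_K^4g$, the two kinds of operators modify different localisations.)

For the rest of the paper, $F=\sum_m\phi_m$ and $G=\sum_m\psi_m$ are cuspidal Hecke eigenforms of weight $k$ for $\Gamma_2$, written as sums of $P$-forms, and $\phi:=\phi_1$. We assume that $F$ lies in the Maass space, which means that $\phi_m=m\,\phi|t_m$ for all $m$. Then $F$ is the lift of an eigenform $f\in S_{k-1}(\Gamma_0(4),\chi)$ (see \cite{GrMaass}), whose eigenvalues we call $a_f(p)$. Finally, $h=\sum_n a_h(n)e(n\tau)$ is a normalised cuspidal eigenform of weight $k$ for $\mathrm{SL}_2(\mathbb{Z})$.

For $\Phi\in\cP$, the sum $\langle\Phi,G\rangle=\sum_m\langle\Phi,\psi_m\rangle$ is finite. The adjoint of a Hecke operator $H$ of $\Gamma_2$ is obtained by inverting its double cosets, both on $\cP$ and on cusp forms for $\Gamma_2$. Hence, if $H_G$ denotes its eigenvalue on $G$, then
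\begin{equation}\label{eq:eigen}
\langle\Phi|H,G\rangle=H_G\langle\Phi,G\rangle .
\end{equation}

\begin{defn}
Let $\beta_k:=(4\pi)^{k-3}/\Gamma(k-3)$. We set
\[
D_{F,G,h}(s):=4\beta_k\sum_{l,\epsilon,m}\langle\phi_m|U_l,\psi_{mN(l)}\rangle\,a_h(mN(\epsilon))\,N(l)^{-s}(mN(\epsilon))^{-(k+s-1)},
\]
where $m\geq1$ and $l,\epsilon$ are coprime non-zero elements of $\mathcal{O}_K$, each taken modulo units. The \emph{$p$-part} $D^{(p)}_{F,G,h}(s)$ is the same sum, without the factor $4\beta_k$, restricted to the terms for which $mN(l\epsilon)$ is a power of $p$.
\end{defn}

This is the series of \cite[Theorem 4.6]{BP}, in the form given in \cite[Subsection 5.2]{BP}. It converges absolutely for large $\operatorname{Re}(s)$, since the norms of $\phi_m|U_l$ and $\psi_m$ grow polynomially. Put $s':=s+(k-3)/2$ and $\tilde a(n):=n^{(1-k)/2}a_h(n)$. Substituting the definitions, we get
\begin{equation}\label{eq:D}
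D_{F,G,h}(s)=4\beta_k\langle\phi|\mathbf{D},G\rangle,\qquad
\mathbf{D}:=\sum_{l,\epsilon,m}\frac{\tilde a(mN(\epsilon))}{N(\epsilon)}\,\frac{t_m\lambda_l}{(mN(l\epsilon))^{s'}}=\prod_p\mathbf{D}_p .
\end{equation}
Here $\mathbf{D}_p$ is the $p$-part of the formal series $\mathbf{D}$, and the last equality holds because $\tilde a$, $t_m$ and $\lambda_l$ are multiplicative. Likewise, $D^{(p)}_{F,G,h}(s)=\langle\phi|\mathbf{D}_p,G\rangle$.

\section{Hecke Rings and $L$-functions}

Until Section \ref{sec:euler}, $p$ is a fixed odd prime. We put $t:=t_p$ and $c:=\lambda_p$. If $p=\pi\pb$ splits, we also put $a:=\lambda_\pi$ and $b:=\lambda_{\pb}$, so that $c=ab$. Every statement about a split prime remains true when $\pi$ and $\pb$ are interchanged.

\subsection{Hecke operators and their relations}\label{sec:relations}
Let $d:=\diag(1,p,p,1)$, $d_1:=\diag(1,p,p^2,p)$ and $d_{\pi}:=\diag(1,\pi,p,\pi)$, and let $T_p$, $T_{1,p}$, $T_\pi$ be the corresponding double cosets of $\Gamma_2$. Note that $t=p^{-2}[d]$. We use the following decompositions (see \cite[proof of Proposition 3.2]{Gr} and \cite[p.~2879]{GrGL}). The last column lists the degrees of the summands, and $n_x$ is the translation $\omega\mapsto\omega+x$.
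\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{lll}
p\text{ inert:}& T_p=[d]+[d^{-1}] & p+1,\ \ p^4+p^3\\
& T_{1,p}=[g_p]+\sum_{j=1}^{p-1}[n_{j/p}]+[d_1]+[g_p^{-1}]\quad & 1,\ \ p-1,\ \ p^4+p^3,\ \ p^6\\
p\text{ split:}& T_{\pb}=[g_\pi]+[d_{\pb}]+[g_{\pb}^{-1}] & 1,\ \ p^2+p,\ \ p^3\\
& T_p=[d]+[g_\pi g_{\pb}^{-1}]+[g_{\pb}g_\pi^{-1}]+[d^{-1}] & p+1,\ \ p^2,\ \ p^2,\ \ p^4+p^3
\end{array}
\]
We normalise the generators by
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ll}
e_1:=p^{-2}T_p,\quad e_2:=p^{-3}(T_{1,p}+p^3+p^2-p+1)&(p\text{ inert}),\\
e_1:=p^{-3/2}T_{\pb},\quad e_2:=p^{-2}T_p,\quad e_3:=p^{-3/2}T_\pi\quad&(p\text{ split}).
\end{array}
\]

\begin{lemma}\label{lem:relations}
We have $\lambda_l\lambda_l^*=1$ and $ct^*=t$. If $p$ is inert, and $\Pi$ is the projection of $\cP$ onto the indices prime to $p$, then $c\Pi=0$ and
\[
tt^*=p^{-3}[d_1]+1+p^{-1},\qquad e_1=t+t^*,\qquad e_2=c+tt^*+c^*-p^{-2}\Pi .
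\]
If $p$ splits, then $ta^*=bt^*=p^{-3/2}[d_{\pb}]$ and
\[
e_1=a+ta^*+b^*,\qquad e_2=t+ab^*+ba^*+t^*,\qquad e_3=b+tb^*+a^* .
\]
\end{lemma}

\begin{proof}
Write $\{g\}$ for $[g]$ divided by its degree. Then $\{g\}\{g'\}$ is the mean of $\{g\gamma g'\}$ over $\gamma\in\Gamma_{1,1}$. If $g$ is $g_l$ or $d$, then $g$ is diagonal and $g\cN g^{-1}\subset\cN$, so it suffices to take the mean over $\mathrm{SL}_2(\mathbb{Z})$. As $g_l$ commutes with this group, $\{g_l\}\{g'\}=\{g_lg'\}$ and $\{d\}\{g_l^{-1}\}=\{dg_l^{-1}\}$. Since $[g_l^{-1}]$ has degree $N(l)^3$, this gives
\begin{gather*}
[g_l][g_l^{-1}]=N(l)^3,\qquad [g_p][d^{-1}]=p^3[d],\\
[g_\pi][g_{\pb}^{-1}]=p[g_\pi g_{\pb}^{-1}],\qquad [d][g_\pi^{-1}]=[g_{\pb}][d^{-1}]=p^2[d_{\pb}].
\end{gather*}
Next, $d\gamma d^{-1}$ lies in $\Gamma_{1,1}$ for $\gamma$ in a subgroup of index $p+1$ of $\mathrm{SL}_2(\mathbb{Z})$, and in the double coset of $p^{-1}d_1$ otherwise. So $[d][d^{-1}]=p[d_1]+p^4+p^3$. Finally, $\sum_{j=1}^{p-1}[n_{j/p}]=p-1-p\Pi$, and $c\Pi=0$ because $c$ multiplies the index by $p^2$. It remains to substitute in the decompositions above.
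\end{proof}

For a split prime, let $D_\pi(v):=1-e_1v+e_2v^2-e_3v^3+v^4$, and define $D_{\pb}$ by interchanging $e_1$ and $e_3$. Multiplying on the left by $1-av$ and using Lemma \ref{lem:relations}, we verify at once that
\begin{equation}\label{eq:factor}
(1-av)^{-1}D_\pi(v)=1-(ta^*+b^*)v+(ba^*+t^*)v^2-a^*v^3 .
\end{equation}

\begin{lemma}\label{lem:ab}
Let $p$ split and let $\Phi$ have index $m$. If $p\mid m$, then $\Phi|ab^*=\Phi|b^*a$. If $m=1$, then $\Phi|ab^*=p^{-1}\Phi$.
\end{lemma}

\begin{proof}
Write $\Phi=\sum_TC(T)e(\operatorname{tr}TZ)$, with $C(T)=0$ unless $T$ is semi-integral, and put $V_{x,y}:=\left(\begin{smallmatrix}1&0\\x&y\end{smallmatrix}\right)$. The form $\Phi|\lambda_l^*$ is $N(l)^{3/2}$ times the mean of $\Phi|g_l^{-1}\gamma$ over $\gamma\in\cN$. Hence the coefficients of $\Phi|\lambda_l$ and $\Phi|\lambda_l^*$ at a semi-integral $T$ are
\[
N(l)^{(k-3)/2}C(T[V_{0,1/l}])\qquad\text{and}\qquad N(l)^{(1-k)/2}\sum_{x\bmod l}C(T[V_{x,l}]).
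\]
Let $T=\left(\begin{smallmatrix}n&\overline{r}/2\\ r/2&m\end{smallmatrix}\right)$ with $n\in\mathbb{Z}$, $r\in\mathcal{O}_K$. The coefficient of $\Phi|ab^*$ at $T$ is
\begin{equation}\label{eq:coefficient}
p^{-1}\sum_{x\bmod\pb}C(T[V_{x,\pb/\pi}]),
\end{equation}
and $T[V_{x,\pb/\pi}]$ is semi-integral if and only if $\pb\mid r+2mx$. The coefficient of $\Phi|b^*a$ is also \eqref{eq:coefficient} if $T[V_{0,1/\pi}]$ is semi-integral, that is, if $p\mid m$ and $\pb\mid r$, and it is $0$ otherwise. When $p\mid m$ and $\pb\nmid r$, every term of \eqref{eq:coefficient} vanishes. This proves the first claim.

If $m=1$, exactly one $x$ gives a semi-integral matrix, and this matrix has the same determinant and lower right entry as $T$. In index one, $C(T)$ depends only on $\det T$. Indeed, the substitutions $V_{x,1}$ and $V_{0,i}$ preserve $C$ and reduce $r$ to one of $0,1,1+i$, and these are distinguished by $4\det T$ modulo $4$. The second claim follows.
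\end{proof}

The operators $t^*,c^*,a^*,b^*$ divide the index by $p$ or $p^2$, so they annihilate $\phi$. The relation between $\phi$ and $f$ is given by \cite[Lemma 3.3]{GrMaass}, which in our normalisation reads
\[
\phi|[d_1]=\big(p^{4-k}a_f(p)^2+p^2+p\big)\phi\quad(p\text{ inert}),\qquad \phi|[d_\pi]=p^{2-k/2}a_f(p)\phi\quad(p\text{ split}).
\]
Put $\delta:=2$ and $\sigma:=p^{1-k}a_f(p)^2+2p^{-1}$ if $p$ is inert, and $\delta:=1$ and $\sigma:=p^{(1-k)/2}a_f(p)$ if $p$ splits. By Lemma \ref{lem:relations},
\begin{equation}\label{eq:sigma}
\phi|tt^*=(\sigma+1+p^{-2})\phi\quad(p\text{ inert}),\qquad \phi|ta^*=\phi|tb^*=\sigma\phi\quad(p\text{ split}).
\end{equation}
We define
\[
S(v):=1-\sigma v+p^{-\delta}v^2,\qquad u:=p^{-s'} .
\]
As in \cite{BP}, $L_p(f,s)$ denotes the polynomial $1-a_f(p)p^{-s}+\chi(p)p^{k-2-2s}$, and $L_p(f,s,\chi)$ is obtained from it by replacing $a_f(p)$ with $\chi(p)a_f(p)$. Multiplying out, we find in both cases
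\begin{equation}\label{eq:Lf}
S(u^\delta)^{2/\delta}=L_p(f,k+s-2)\,L_p(f,k+s-2,\chi).
\end{equation}

\subsection{Passage to Laurent polynomials}
We introduce a ring $\cR$, a Weyl group $W$ acting on it, and elements of $\cR$ named after our operators.
\begin{itemize}
\item If $p$ is inert, $\cR:=\mathbb{C}[y_1^{\pm1},y_2^{\pm1}]$, and $W$ is the group of order $8$ which permutes and inverts the variables. We let $e_1,e_2$ be the first two elementary symmetric functions of $y_1,y_2,y_1^{-1},y_2^{-1}$, and $Q(z):=\prod_i(1-y_iz)(1-y_i^{-1}z)$.
\item If $p$ splits, $\cR:=\mathbb{C}[x_1,\dots,x_4]/(x_1x_2x_3x_4-1)$, and $W$ is the symmetric group. We let $e_1,e_2,e_3$ be the elementary symmetric functions of the $x_i$, and $Q(z):=\prod_{i<j}(1-x_ix_jz)$. We also put $a:=x_1$, $b:=x_4^{-1}$, $y_1:=x_1x_2$ and $y_2:=x_1x_3$.
\end{itemize}
In both cases we put $t:=y_1+y_2$, $c:=y_1y_2$ and $E(z):=1-tz+cz^2$.

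The ring $\cH:=\cR^W$ is the polynomial ring in the $e_i$, so its elements define Hecke operators. This is the Satake isomorphism modulo the centre. The polynomial of Gritsenko \cite{GrZeta}, which is the one used in \cite{BP}, is
\begin{equation}\label{eq:Q}
Q^{(2)}_{p,G}(X)=Q(p^{k-2}X)_G .
\end{equation}
Let $\cA^-\subset\cR$ be $\mathbb{C}[t,c]$ if $p$ is inert and $\mathbb{C}[t,a,b]$ if $p$ splits. This is again a polynomial ring, so its elements also define operators. Let $\cA$ be the subring of $\cR$ generated by $\cA^-$ and $\cH$.

\begin{lemma}\label{lem:glue}
There is a unique linear map $\xi\mapsto\widehat{\xi}$ from $\cA$ to the operators on $\cP$ which, for $M\in\cA^-$ and $H\in\cH$, sends $MH$ to the operator $M$ followed by the operator $H$.
\end{lemma}

\begin{proof}
Let $\theta$ be the linear map on $\cA^-\otimes\cH$ which sends $M\otimes H$ to the operator $MH$. Since each of the two rings is commutative, $\theta((M\otimes H)\eta)=M\theta(\eta)H$. So the kernel $I$ of $\theta$ is an ideal. We must show that $I$ contains every $\eta$ whose image in $\cR$ is zero.

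By Lemma \ref{lem:relations}, the operators satisfy
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{ll}
ce_1=ct+t,\qquad ce_2=c^2+t^2+1&(p\text{ inert}),\\
ce_1=ac+bt+a,\qquad ce_2=ct+a^2+b^2+t,\qquad ce_3=bc+at+b\quad&(p\text{ split}).
\end{array}
\]
The same identities hold in $\cR$. For large $n$, they reduce $c^n\eta$ to an element $M\otimes1$, without changing its class modulo $I$ or its image in $\cR$. That image is zero, so $M=0$ and $c^n\eta\in I$.

It remains to see that $c$ is invertible modulo $I$. If $p$ is inert, then
\begin{equation}\label{eq:inverse}
e_2-te_1+t^2-c=c^*-p^{-2}\Pi\qquad\text{and}\qquad c(c^*-p^{-2}\Pi)=1
\end{equation}
as operators. If $p$ splits, the coefficient of $v^4$ in \eqref{eq:factor} gives $a(e_3-ae_2+a^2e_1-a^3)=1$. So $a$ is invertible modulo $I$, and by symmetry so is $b$.
\end{proof}

\section{Calculation of the Dirichlet Series}

Let $\rho:=y_1^2y_2$ if $p$ is inert and $\rho:=x_1^3x_2^2x_3$ if $p$ splits. We define the $\cH$-linear map
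\[
\cW:\cR\longrightarrow\cH,\qquad \cW(\xi):=\frac{\sum_{w\in W}\operatorname{sgn}(w)\,w(\xi\rho)}{\sum_{w\in W}\operatorname{sgn}(w)\,w(\rho)},
\]
and apply it to power series coefficient by coefficient. By Weyl's character formula, it sends a dominant monomial to the character of $\mathrm{Sp}_4(\mathbb{C})$ or $\mathrm{SL}_4(\mathbb{C})$ with that highest weight. In this Section, $\lambda$ runs over $\{c\}$ if $p$ is inert and over $\{a,b\}$ if $p$ splits.

\begin{lemma}\label{lem:boundary}
Let $\eta=1$ if $p$ is inert. If $p$ splits, let $\eta$ be a Laurent polynomial in the element of $\{a,b\}$ other than $\lambda$. Then
\[
\cW\left(\frac{\lambda^{-1}\eta}{E(z)}\right)=0,\qquad \cW\left(\frac{\lambda^{-2}\eta}{E(z)}\right)=-z^{\delta}\,\cW\left(\frac{\eta}{E(z)}\right).
\]
\end{lemma}

\begin{proof}
The coefficient of $z^m$ in $1/E(z)$ is $(y_1^{m+1}-y_2^{m+1})/(y_1-y_2)$. The reflection which exchanges $y_1$ and $y_2$ fixes $\lambda$ and $\eta$, and it multiplies $\rho$ by $y_2/y_1$. Antisymmetrising under it first, we see that this coefficient may be replaced by $y_1^m$.

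If $p$ is inert, $y_1^mc^i\rho$ has exponents $(m+i+2,\,i+1)$. If $p$ splits, $y_1^ma^ib^j\rho$ has exponents $(m+i+3,\,m+2,\,1,\,-j)$, and by symmetry we may take $\lambda=a$. For $i=-1$, the monomial is fixed by a reflection. For $i=-2$, the same reflection carries it to the monomial with $(m-\delta,0)$ in place of $(m,i)$. If $m<\delta$, the latter is itself fixed by a reflection. As $\cW$ is alternating, the Lemma follows.
\end{proof}

Suppose that $p$ splits. By Pieri's rule, $\cW(a^i)\cW(b^j)=\sum_{r=0}^{\min(i,j)}\cW(a^{i-r}b^{j-r})$ for $i,j\geq0$, so $\sum_{i,j\geq0}\cW(a^ib^j)v^iw^j=(1-vw)/(D_\pi(v)D_{\pb}(w))$. Lemma \ref{lem:boundary} with $z=0$ shows that $\cW(a^ib^j)=0$ whenever $i$ or $j$ lies in $\{-1,-2\}$. Hence, for polynomials $B_1,B_2$ over $\cH$ of degree at most two,
\begin{equation}\label{eq:pieri}
\cW\left(\frac{B_1(a^{-1})B_2(b^{-1})}{(1-av)(1-bw)}\right)=\frac{(1-vw)B_1(v)B_2(w)}{D_\pi(v)D_{\pb}(w)} .
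\end{equation}

\begin{proposition}\label{prop:weyl}
For every $\xi\in\cA$, we have
\[
\phi\,|\,\widehat{\xi}=\phi\,\Big|\,\cW\Big(\xi\prod_\lambda S(\lambda^{-1})\Big).
\]
\end{proposition}

\begin{proof}
Both sides are $\cH$-linear in $\xi$, so it is enough to compare them on generators of the $\cH$-module $\cA$.

Let $p$ be inert. In $\cR$ we have
\[
tc=ce_1-t,\qquad tc^{-1}=e_1-t,\qquad t^2=te_1-e_2+c+c^{-1},\qquad c^2=ce_2-1-t^2 .
\]
So $c^{-1}\in\cA$, and the $\cH$-span of $1,t,c,c^{-1}$ is stable under multiplication by $t$ and $c$. This span is therefore $\cA$. By \eqref{eq:inverse}, the operator attached to $c^{-1}$ is $c^*-p^{-2}\Pi$. Lemma \ref{lem:relations} and \eqref{eq:sigma} now show that, for $\xi=1,t,c,c^{-1}$, the left-hand side is
\[
\phi,\qquad \phi|e_1,\qquad \phi|(e_2-1-\sigma),\qquad -p^{-2}\phi .
\]
The right-hand side takes the same values. Indeed, $\cW(c^n)=e_2-1,\,1,\,0,\,0,\,-1$ for $n=1,0,-1,-2,-3$, and $\cW(tc^n)=e_1,\,0,\,0$ for $n=0,-1,-2$.

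Let $p$ split. Since $D_\pi(b)=0$ in $\cR$, the ring $\cH[a,b]$ contains $b^{-1}$, and hence also $t=a(e_1-a-b^{-1})$. So the monomials $a^ib^j$ with $i,j\geq0$ generate $\cA$. By \eqref{eq:pieri}, we have to prove that
\begin{equation}\label{eq:double}
\phi\,|\,(1-bw)^{-1}(1-av)^{-1}D_\pi(v)D_{\pb}(w)=(1-vw)S(v)S(w)\,\phi .
\end{equation}
Put $\Phi_j:=\phi|b^j$ for $j\geq0$, and $\Phi_{-1}:=0$. On the forms $\phi|t$ and $\phi|b$, which have index $p$, Lemma \ref{lem:ab} lets us move $a^*$ past $b^j$. Thus $\Phi_j|ta^*=\sigma\Phi_j$ and $\Phi_j|ba^*=p^{-1}\Phi_j$. Together with $bb^*=1$ and $bt^*=ta^*$, this gives
\[
\Phi_j|b^*=\Phi_{j-1},\qquad \Phi_j|t^*=\sigma\Phi_{j-1},\qquad \Phi_j|a^*=p^{-1}\Phi_{j-1}\qquad(j\geq0).
\]
By \eqref{eq:factor}, we conclude that
\[
\Phi_j\,|\,(1-av)^{-1}D_\pi(v)=S(v)(\Phi_j-v\Phi_{j-1}).
\]
The case $j=0$, with $\pi$ and $\pb$ interchanged, reads $\phi|(1-bw)^{-1}D_{\pb}(w)=S(w)\phi$. We obtain \eqref{eq:double} by multiplying the last display by $w^j$, summing over $j$ and applying $D_{\pb}(w)$.
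\end{proof}

Let $\alpha_1,\alpha_2$ be the roots of $X^2-a_h(p)X+p^{k-1}$, and put
\[
X_i:=\alpha_ip^{-(2k+s-4)},\qquad z_i:=p^{k-2}X_i,\qquad\text{so that}\quad z_1z_2=u^2 .
\]
Let $\cM$ be the linear substitution $z^n\mapsto\tilde a(p^n)u^n$ in power series. Explicitly,
\[
\cM(g)=\frac{\alpha_1g(z_1)-\alpha_2g(z_2)}{\alpha_1-\alpha_2},
\]
where quotients of this kind are read as limits if $\alpha_1=\alpha_2$.

\begin{proposition}\label{prop:local}
We have $\phi|\mathbf{D}_p=\phi|\mathbf{Z}_p$, where
\[
\mathbf{Z}_p:=S(u^\delta)^{2/\delta}\,\cM\cW\left(\frac{1}{E(z)\prod_\lambda(1-\lambda u^\delta)}\right)\in\cH[[u]].
\]
In particular, $D^{(p)}_{F,G,h}(s)=\langle\phi_1,\psi_1\rangle\,(\mathbf{Z}_p)_G$.
\end{proposition}

\begin{proof}
Put $v:=u^\delta$. Each prime above $p$ either divides $l$, in which case it does not divide $\epsilon$, or does not divide $l$, in which case its exponent in $\epsilon$ is arbitrary. So \eqref{eq:hecke} and \eqref{eq:D} give
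\[
\mathbf{D}_p=\cM(\mathbf{R}),\qquad \mathbf{R}:=\frac{1}{E(z)}\prod_\lambda\left(\frac{\lambda v}{1-\lambda v}+\frac{1}{1-(z/p)^\delta}\right).
\]
By Proposition \ref{prop:weyl}, we must multiply each bracket by $S(\lambda^{-1})$ and apply $\cW$. We treat one bracket at a time. After expanding it in powers of $\lambda$, we may replace $\lambda^{-1}$ by $0$ and $\lambda^{-2}$ by $-z^\delta$, by Lemma \ref{lem:boundary}. The effect is
\[
S(\lambda^{-1})\frac{\lambda v}{1-\lambda v}\longmapsto\frac{S(v)}{1-\lambda v}-1,\qquad \frac{S(\lambda^{-1})}{1-(z/p)^\delta}\longmapsto1 .
\]
Therefore
\begin{equation}\label{eq:R}
\phi|\mathbf{R}=\phi\,\Big|\,\cW\left(\frac{1}{E(z)}\prod_\lambda\frac{S(v)}{1-\lambda v}\right),
\end{equation}
and we apply $\cM$. The last claim follows from \eqref{eq:eigen}.
\end{proof}

\section{Inert Primes}

Only a sum of characters remains to be evaluated. For an inert prime, this amounts to Rankin's identity followed by the classical Cauchy identity for $\mathrm{Sp}_4$.

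\begin{theorem}\label{thm:inert}
Let $p$ be inert. For $\operatorname{Re}(s)$ large enough,
\[
D^{(p)}_{F,G,h}(s)=\langle\phi_1,\psi_1\rangle\,\frac{L_p(f,k+s-2)\,L_p(f,k+s-2,\chi)\,(1-p^{3-k-2s})}{Q^{(2)}_{p,G}(X_1)\,Q^{(2)}_{p,G}(X_2)} .
\]
\end{theorem}

\begin{proof}
Since $z_1E(z_2)-z_2E(z_1)=(z_1-z_2)(1-cu^2)$, we have
\[
\cM\left(\frac{1}{E(z)(1-cu^2)}\right)=\frac{1}{E(z_1)E(z_2)}=\frac{B(y_1^{-1})B(y_2^{-1})}{Q(z_1)Q(z_2)},\qquad B(y):=(1-z_1y)(1-z_2y).
\]
For $0\leq i,j\leq2$, the monomial $y_1^{-i}y_2^{-j}\rho$ is fixed by a reflection unless $(i,j)$ is $(0,0)$ or $(0,2)$, and $\cW(y_2^{-2})=-1$. So $\cW$ sends the numerator to $1-z_1z_2$, and
\[
\mathbf{Z}_p=\frac{S(u^2)(1-u^2)}{Q(z_1)Q(z_2)} .
\]
As $u^2=p^{3-k-2s}$, the Theorem follows from Proposition \ref{prop:local}, \eqref{eq:Lf} and \eqref{eq:Q}.
\end{proof}

\begin{remark}
In \cite[Theorem 5.13]{BP} the last factor of the numerator is written $1-Y$. The value $Y=p^{2-k-2s}$ in that statement is a misprint. The variable used in its proof is defined in \cite[Proposition 5.8]{BP} and equals $p^{3-k-2s}$.
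\end{remark}

\section{Split Primes}

Let $p=\pi\pb$. We write $D_\pi$ and $D_{\pb}$ for $D_\pi(u)$ and $D_{\pb}(u)$. Evaluated at $G$, they are the reciprocals of the Euler factors above $p$ of the standard $L$-function of $G$, in the unitary normalisation, at the point $s'$. We put $e_0:=(e_1+e_3)/2$, $\Sigma:=D_\pi^{-1}+D_{\pb}^{-1}$ and
\[
P(z):=(1-z)^2(1-u^2)\,\frac{(1+z)(1+zu^2)-e_0zu}{D_\pi D_{\pb}}+\frac{z(1-z^2)}{2}\,\Sigma .
\]

\begin{theorem}\label{thm:split}
Let $p$ split. For $\operatorname{Re}(s)$ large enough,
\[
D^{(p)}_{F,G,h}(s)=\langle\phi_1,\psi_1\rangle\,\frac{L_p(f,k+s-2)^2}{\alpha_1-\alpha_2}\left(\frac{\alpha_1P(z_1)_G}{Q^{(2)}_{p,G}(X_1)}-\frac{\alpha_2P(z_2)_G}{Q^{(2)}_{p,G}(X_2)}\right).
\]
\end{theorem}

\begin{proof}
The elementary symmetric functions of $x_2x_3,\,x_2x_4,\,x_3x_4$ are $e_3a^{-1}-a^{-2}$, $e_1a^{-1}-1$ and $a^{-2}$. Since $x_1x_4=a/b$, we get
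\[
\frac{Q(z)}{E(z)}=(1-za/b)\,B(a^{-1}),\qquad B(y):=(1-z^2)(1+zy^2)-z(e_3-ze_1)y .
\]
Moreover,
\[
\frac{1-za/b}{(1-au)(1-bu)}=\frac{1-z}{(1-au)(1-bu)}+\frac{z}{1-bu}-\frac{za/b}{1-au} .
\]
We multiply by $B(a^{-1})$ and apply $\cW$. The last term disappears because $\cW(a^ib^{-1})=0$ for all $i$, and the other two are given by \eqref{eq:pieri}. Thus
\begin{equation}\label{eq:P}
Q(z)\,\cW\left(\frac{1}{E(z)(1-au)(1-bu)}\right)=\frac{(1-z)(1-u^2)B(u)}{D_\pi D_{\pb}}+\frac{z(1-z^2)}{D_{\pb}}=P(z),
\end{equation}
where the second equality uses $D_\pi-D_{\pb}=(e_3-e_1)u(1-u^2)$. We conclude by Proposition \ref{prop:local}, \eqref{eq:Lf} and \eqref{eq:Q}.
\end{proof}

\begin{remark}
It is asked in \cite{BP} whether Theorem \ref{thm:inert} has an analogue for split primes. Since $\cW$ sends $a,t,b$ to $e_1,e_2,e_3$, Proposition \ref{prop:local} gives
\[
\mathbf{Z}_p\,Q(z_1)Q(z_2)\,S(u)^{-2}=1+(e_1+e_3)u+O(u^2).
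\]
For an inert prime the corresponding quotient is $1-u^2$. Here it is a non-constant function of the Satake parameters. In this sense the split factor is not just the twisted factor of degree $12$.
\end{remark}

\begin{remark}
For completeness, we recover the unevaluated formula of \cite[Theorem 6.19]{BP}. Write $S:=S(u)$ and
\[
\kappa:=\cW\left(\frac{t\,S(a^{-1})S(b^{-1})}{(1-au)(1-bu)}\right).
\]
The coefficient of $z$ in the computation leading to \eqref{eq:R}, together with \eqref{eq:pieri} and \eqref{eq:P}, gives $\kappa+S\Sigma/p=S^2(P'(0)+e_2P(0))$. Equivalently,
\[
u^2\kappa=\frac{S^2\Sigma}{2}-\frac{u^2S\Sigma}{p}-\frac{S^2(1-u^2)(1-e_0u+u^2)}{D_\pi D_{\pb}} .
\]
Substitution shows that
\[
S^2P(z)=z(1-z)\Big(1-\sigma u+\frac{zu^2}{p}\Big)S\Sigma-z(1-z)^2u^2\kappa+\frac{(1-z)^2(1-u^2)(1+z^2u^2)S^2}{D_\pi D_{\pb}} .
\]
These are the three summands of the formula in \cite{BP}, once its operators are moved to the side of $\phi$ by adjunction. This is immediate for the first and the third. For the second, put $S_\pi:=1-ta^*u+ba^*u^2$, so that \eqref{eq:factor} reads $(1-au)^{-1}D_\pi=S_\pi(1-b^*u)$. By Lemma \ref{lem:ab}, $S_{\pb}$ commutes with $a$ in indices divisible by $p$. Also, $(1-au)^{-1}(1-a^*u)=(1-u^2)(1-au)^{-1}-a^*u$. Hence, by Proposition \ref{prop:weyl},
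\[
\phi|\kappa=(1-u^2)\,\phi|tS_{\pb}S_\pi(1-b^*u)D_\pi^{-1}D_{\pb}^{-1}-u\,\phi|tS_{\pb}a^*D_{\pb}^{-1}.
\]
The formula of \cite{BP} uses the mean of this expression and the one with $\pi$ and $\pb$ interchanged.
\end{remark}

\section{Euler Product}\label{sec:euler}

Proposition \ref{prop:local} is an identity between series of $P$-forms, so it can be applied to one prime after another.

\begin{theorem}\label{thm:euler}
As formal Dirichlet series,
\[
D_{F,G,h}(s)=4\beta_k\,D^{(2)}_{F,G,h}(s)\prod_{p\neq2}(\mathbf{Z}_p)_G .
\]
In particular, if $\langle\phi_1,\psi_1\rangle\neq0$, then for $\operatorname{Re}(s)$ large enough
\[
D_{F,G,h}(s)=4\beta_k\langle\phi_1,\psi_1\rangle\prod_{p}\frac{D^{(p)}_{F,G,h}(s)}{\langle\phi_1,\psi_1\rangle} .
\]
\end{theorem}

\begin{proof}
Let $p$ be odd, and let $\mathbf{X}$ be a finite product of series $\mathbf{D}_q$ with $q\neq p$. The coefficients of $\mathbf{X}$ are combinations of operators $t_m\lambda_l$ with $p\nmid mN(l)$, so they commute with those of $\mathbf{Z}_p$. By Proposition \ref{prop:local} and \eqref{eq:eigen},
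\[
\langle\phi|\mathbf{D}_p\mathbf{X},G\rangle=\langle\phi|\mathbf{Z}_p\mathbf{X},G\rangle=\langle\phi|\mathbf{X}\mathbf{Z}_p,G\rangle=(\mathbf{Z}_p)_G\,\langle\phi|\mathbf{X},G\rangle .
\]
Each coefficient of \eqref{eq:D} involves only finitely many primes, so removing the odd primes one at a time proves the first formula. By Proposition \ref{prop:local}, the second follows as a formal identity. The product converges because it is the Euler product of an absolutely convergent Dirichlet series with multiplicative coefficients.
\end{proof}

The second formula is \cite[Theorem 7.1]{BP}, where the condition $\langle\phi_1,\psi_1\rangle\neq0$ is implicit in the denominators. As in that paper, the factor at $2$ is left as a series.

\end{document}
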